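\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newcommand{\curl}{\nabla\times}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\sn}[1]{\|#1\|_{\infty}}
\newcommand{\tn}[1]{\|#1\|_{*}}

\begin{document}
\title{Reynolds number dependence of long-time stability bounds for a velocity-vorticity method for the 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the unconditional long-time $H^1$ bounds for the velocity-vorticity finite element method of Heister, Olshanskii and Rebholz. For backward Euler and BDF2, with any mesh size and any time step, we bound the velocity by $O(Re^3)$ and the vorticity by $O(Re^3\sqrt{\ln Re})$. The known mesh-independent bounds were $O(Re^5)$ and $O(Re^{19})$. Under an explicit resolution condition, the velocity obeys the optimal $O(Re)$ bound of the exact solution. We then prove that the bounds of the exact solution cannot hold unconditionally. With Taylor-Hood elements and bounded forcing, the two norms can reach the orders $Re^2$ and $Re^{7/3-\varepsilon}$ at arbitrarily late times.
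\end{abstract}

\section{Introduction}

This paper concerns the size of long-time stability bounds for a discretization of the Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \dv u=0,
\end{equation}
on the periodic square $\Omega=(0,2\pi)^2$, with all functions of mean zero. Suppose that $\|f(t)\|_{L^2}\le\nu^2G$, so that $G$ is a Grashof number. Then $\limsup_{t\to\infty}\|\nabla u\|_{L^2}\le\nu G$, and a steady shear flow gives equality \cite{FMRT}. For a force of fixed size and $Re=\nu^{-1}$ we have $G\sim Re^2$, and the bound is $O(Re)$. Its proof uses the orthogonality of $(u\cdot\nabla)u$ and $\Delta u$, which standard mixed finite elements do not inherit.

Uniform in time bounds on the velocity gradient are known under time step restrictions for several velocity-pressure schemes \cite{TW,RT,BPT} and vorticity schemes \cite{GTWWW,Wang}. Auxiliary variable methods remove such restrictions by adding scalar corrections \cite{HanWang,HSW}, and other methods build an enstrophy law into the spatial discretization \cite{LiuE,ASF}. The work closest to ours is that of Heister, Olshanskii and Rebholz \cite{HOR}. They discretize the system
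\begin{equation}\label{VV}
\begin{split}
u_t-\nu\Delta u+w\times u+\nabla P&=f,\qquad \dv u=0,\\
w_t-\nu\Delta w+u\cdot\nabla w&=\curl f,
\end{split}
\end{equation}
where $w\times u=(-wu_2,wu_1)$, with standard elements and two linear solves per step. They prove $H^1$ bounds for both unknowns that hold for every $\Delta t$ and are polynomial in $Re$. The accuracy of such schemes was analyzed in \cite{ARZ}, and the stability estimates were carried over to data assimilation in \cite{GLRVZ}. We know of no improvement of the exponents and of no lower bound.

In this paper we lower the exponents for the same two algorithms. We also answer, in the negative, the question whether these algorithms satisfy the bounds of \eqref{NS} unconditionally. The table lists the results, which are the same for backward Euler and BDF2. As in \cite{HOR}, the force is bounded in $L^2$ for the velocity estimates and in $H^1$ for the vorticity estimates.
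\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $\|\nabla u_h^n\|_{L^2}$ & $\|\nabla w_h^n\|_{L^2}$\\ \hline
Upper bounds of \cite{HOR}, uniform in $h$ & $Re^5$ & $Re^{19}$\\
Upper bounds of \cite{HOR}, up to powers of $|\ln h|$ & $Re^3$ & $Re^5$\\ \hline
Theorems \ref{thmU} and \ref{thmW}, all $h$ and $\Delta t$ & $Re^3$ & $Re^3\sqrt{\ln Re}$\\
Theorem \ref{thmR}, if $(h^2+\nu\Delta t)G^2\ln G\le c_0$ & $Re$ & \\
Theorem \ref{thmL}, worst-case lower bounds & $Re^2$ & $Re^{7/3-\varepsilon}$\\ \hline
Upper bounds for the exact solution & $Re$ & $Re^2$\\ \hline
\end{tabular}
\end{center}

The vorticity bound comes from separating two cases. If $h$ or $\Delta t$ is not small, the bound already follows from the $L^2$ estimate. If both are small, we use the fact that $w-\curl u$ solves the heat equation for any solution of \eqref{VV}. The discrete version of this equation has source terms, and these are controlled by the physical and numerical dissipation of $w_h$. The lower bounds come from a grid-scale instability of shear flows. It is driven by the lack of pressure robustness, a known source of error for the rotation form \cite{LMNOR,GLS}.

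Section \ref{sPre} fixes the setting. Sections \ref{sBE} and \ref{sBDF} prove the upper bounds for backward Euler and BDF2, and Section \ref{sLow} proves the lower bounds. We do not determine the exact unconditional exponents. They lie in $[2,3]$ for the velocity and in $[7/3,3]$ for the vorticity.

\section{Notation and Preliminaries}\label{sPre}

We replace $u,w,P,f,t$ by $u/\nu,\ w/\nu,\ P/\nu^2,\ f/\nu^2,\ \nu t$. The viscosity is then $1$ and the time step is $\tau=\nu\Delta t$. A bound $G^\theta$ in these units reads $\nu G^\theta\sim Re^{2\theta-1}$ in the original ones. We assume $G\ge3$ and put $\Lambda=\ln G$. Constants $c,C$ are independent of $G,h,\tau$ and the time index.

The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\sn{\cdot}$ is the maximum norm. For a scalar $\phi$ we set $\curl\phi=(\partial_2\phi,-\partial_1\phi)$. Thus $(\curl v,\phi)=(v,\curl\phi)$, which also defines $(\curl f,\phi)$ for $f\in L^2$.

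Let $X_h,Q_h,Y_h$ be conforming periodic finite element spaces of fixed degree and mean zero for velocity, pressure and vorticity, on quasi-uniform meshes of triangles or rectangles. We assume that $(X_h,Q_h)$ is uniformly inf-sup stable, and that all three spaces contain the continuous piecewise linear (on rectangles, bilinear) functions of mean zero. This covers the Taylor-Hood and MINI elements and the stable Scott-Vogelius elements. It excludes piecewise constant pressures, although Theorems \ref{thmE} and \ref{thmU} hold for them too. Set
\[
V_h=\{v\in X_h:\ (\dv v,q)=0\ \ \forall q\in Q_h\},\qquad
b^*(u,w,\chi)=(u\cdot\nabla w,\chi)+\tfrac12(w\dv u,\chi).
\]
The operators $A_h$ on $V_h$ and $-\Delta_h$ on $Y_h$ are those defined by the form $(\nabla\cdot\,,\nabla\cdot\,)$. The Poincar\'e constant of $\Omega$ is $1$, so
\begin{equation}\label{interp}
\|v\|\le\|\nabla v\|\le\|A_hv\|,\qquad \|\nabla v\|^2\le\|v\|\,\|A_hv\|\qquad\forall v\in V_h,
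\end{equation}
and likewise for $\Delta_h$ on $Y_h$.

We use the same discrete Agmon, Sobolev and inverse inequalities as \cite{HOR}; see also \cite{HR,BS}. For $v\in V_h$ and $\chi\in Y_h$,
\begin{gather}
\sn v^2\le C\|v\|\,\|A_hv\|,\qquad \sn\chi^2\le C\|\chi\|\,\|\Delta_h\chi\|,\qquad
\|\nabla\chi\|_{L^4}^2\le C\|\nabla\chi\|\,\|\Delta_h\chi\|,\label{agmon}\\
\|\nabla\chi\|\le Ch^{-1}\|\chi\|,\qquad \sn\chi\le C\ell_h\|\nabla\chi\|,\qquad \ell_h:=(1+|\ln h|)^{1/2},\label{inv}
\end{gather}
and \eqref{inv} also holds in $X_h$. Subtracting a best approximation in $Q_h$ from $\xi$ gives
\begin{equation}\label{div}
|(\dv v,\xi)|\le Ch^m\|\nabla v\|\,|\xi|_{H^m}\qquad\forall v\in V_h,\quad m=1,2.
\end{equation}

The first lemma is a discrete form of the Brezis-Gallouet argument \cite{BG}.

\begin{lemma}\label{lemS}
For every integer $J\ge1$, each $v\in V_h$ can be written as $v=v_<+v_>$ with
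\[
\sn{v_<}\le CJ^{1/2}\|\nabla v\|,\qquad \sn{v_>}\le C2^{-J}\|A_hv\|,\qquad \|v_>\|_{L^4}\le C2^{-J/2}\|\nabla v\|.
\]
\end{lemma}
\begin{proof}
For $i\ge0$, let $v_i$ be the component of $v$ belonging to the eigenvalues of $A_h$ in $[4^i,4^{i+1})$, and let $v_<=\sum_{i<J}v_i$. By \eqref{agmon}, $\sn{v_i}\le C\|\nabla v_i\|\le C2^{-i}\|A_hv_i\|$. Summing and using orthogonality gives the first two bounds. The third follows from $\|v_>\|_{L^4}^2\le C\|v_>\|\,\|\nabla v_>\|$ and $\|v_>\|\le2^{-J}\|\nabla v\|$.
\end{proof}

\begin{lemma}\label{lemH}
Let $v\in V_h$, and let $A_hv=\curl\phi+\nabla\pi$ be the Helmholtz decomposition, with $\phi,\pi$ of mean zero. Let $\phi_h=P_h(\curl v)$, where $P_h$ is the $L^2$ projection onto $Y_h$. Then
\[
\|\phi-\phi_h\|+\|\pi\|+h\|\nabla\phi_h\|\le Ch\|A_hv\|.
\]
\end{lemma}
\begin{proof}
We have $\|\nabla\phi\|^2+\|\nabla\pi\|^2=\|A_hv\|^2$. Let $\tilde v$ be the solenoidal field of mean zero with $\curl\tilde v=\phi$. Then $-\Delta\tilde v+\nabla\pi=A_hv$, and $v$ is the finite element velocity for this Stokes problem. The standard error estimate \cite{GR} gives
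\[
\|\nabla(v-\tilde v)\|\le Ch(\|\tilde v\|_{H^2}+\|\nabla\pi\|)\le Ch\|A_hv\|.
\]
Write $\phi_h=P_h\phi+P_h\curl(v-\tilde v)$. The bounds on $\phi_h$ follow from \eqref{inv} and the standard estimate $\|\phi-P_h\phi\|+h\|\nabla P_h\phi\|\le Ch\|\nabla\phi\|$. Finally, let $-\Delta\xi=\pi$. Since $A_hv\in V_h$, \eqref{div} and \eqref{inv} give
\[
\|\pi\|^2=(A_hv,\nabla\xi)\le Ch^2\|\nabla A_hv\|\,\|\pi\|\le Ch\|A_hv\|\,\|\pi\|.\qedhere
\]
\end{proof}

\section{Backward Euler}\label{sBE}

For a sequence $x^n$, let $Dx^n=(x^n-x^{n-1})/\tau$ and $\hat x^n=x^{n-1}$. After elimination of the pressure, the first order method of \cite{HOR} takes the following form. We omit the subscript $h$ on discrete solutions.

\begin{algorithm}\label{algBE}
Given $u^0\in V_h$ and $w^0\in Y_h$, compute for $n=1,2,\dots$ first $u^n\in V_h$ and then $w^n\in Y_h$ from
\begin{align}
(Du^n,v)+(\hat w^n\times u^n,v)+(\nabla u^n,\nabla v)&=(f^n,v)&&\forall v\in V_h,\label{mom}\\
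(Dw^n,\chi)+b^*(u^n,w^n,\chi)+(\nabla w^n,\nabla\chi)&=(f^n,\curl\chi)&&\forall\chi\in Y_h.\label{vor}
\end{align}
\end{algorithm}

Both linear problems are coercive, hence uniquely solvable. A starting velocity outside $V_h$ can be replaced by its $L^2$ projection onto $V_h$ without changing the iterates. We say that an estimate holds \emph{eventually} if it holds for all sufficiently large $n$, whatever the starting values. The starting values \emph{have size $G$} if $\|\nabla u^0\|+\|w^0\|\le CG$.

The time discretization enters the proofs through the following lemma.

\begin{lemma}\label{lemT}
Let $x^n$ be a sequence in a Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Suppose that
\[
\langle Dx^n,x^n\rangle+\mu|x^n|^2+p^n\le q^n\qquad(n\ge1),
\]
with $\mu>0$ and $p^n,q^n\ge0$. Put $\vartheta=\min\{\mu\tau,1\}$ and $\rho=(1+\vartheta/10)^{-1}$. Then
\begin{equation}\label{rec}
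(1+\mu\tau)|x^n|^2+\sum_{j=1}^n\rho^{n-j}\big(\tau p^j+|x^j-\hat x^j|^2\big)\le C\rho^n|x^0|^2+C\tau\sum_{j=1}^n\rho^{n-j}q^j .
\end{equation}
Moreover, $\tau\sum_{j=1}^n\rho^{n-j}\le11(1+\mu\tau)/\mu$. In particular, if $q^j\le q$ for all $j$, then $|x^n|^2\le C\rho^n|x^0|^2+Cq/\mu$.
\end{lemma}
\begin{proof}
We have $2\tau\langle Dx^n,x^n\rangle=|x^n|^2-|x^{n-1}|^2+|x^n-\hat x^n|^2$. Hence $F^n=|x^n|^2$ satisfies
\begin{equation}\label{one}
\rho^{-1}F^n+\mu\tau|x^n|^2+2\tau p^n+\tfrac12|x^n-\hat x^n|^2\le F^{n-1}+2\tau q^n.
\end{equation}
Iterate this inequality, and use $\rho\ge10/11$ and $\sum_{j\ge0}\rho^j\le11/\vartheta$.
\end{proof}

\begin{theorem}[Long-time $L^2$ stability]\label{thmE}
Suppose $\|f^n\|\le G$ for all $n$. Then $\|u^n\|+\|w^n\|\le CG$ eventually. If $\|u^0\|+\|w^0\|\le CG$, then for all $n\ge1$,
\begin{gather}
\|u^n\|+\|w^n\|\le CG,\qquad \|\nabla w^n\|\le CG\min\{h^{-1},\,1+\tau^{-1/2}\},\label{L2}\\
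\sum_{j=1}^n\rho^{n-j}\big(\tau\|\nabla w^j\|^2+\|w^j-\hat w^j\|^2\big)\le C(1+\tau)G^2,\label{diss}
\end{gather}
where $\rho$ is the number of Lemma \ref{lemT} for $\mu=1/2$.
\end{theorem}
\begin{remark}
This is essentially the $L^2$ estimate of \cite{HOR}, but we keep the numerical dissipation $\|w^j-\hat w^j\|^2$. It is exactly the quantity that measures the lag in the Lamb vector. In later proofs we assume \eqref{L2} and \eqref{diss} from the first step on. For arbitrary starting values this is achieved by restarting the algorithm at a late time.
\end{remark}
\begin{proof}
Take $\chi=w^n$ in \eqref{vor}. The trilinear term vanishes, and the Young and Poincar\'e inequalities give
\[
(Dw^n,w^n)+\tfrac12\|w^n\|^2+\tfrac14\|\nabla w^n\|^2\le\|f^n\|^2.
\]
Taking $v=u^n$ in \eqref{mom} gives the same inequality for $u^n$. Lemma \ref{lemT} yields the $L^2$ bounds and \eqref{diss}. The gradient bound follows from \eqref{inv} and from the term $j=n$ of \eqref{diss}.
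\end{proof}

\begin{theorem}[Long-time $H^1$ stability of velocity]\label{thmU}
Suppose $\|f^n\|\le G$ for all $n$. For any $h$ and $\tau$,
\[
\|\nabla u^n\|\le CG^2
\]
holds eventually, and it holds for all $n\ge1$ if the starting values have size $G$.
\end{theorem}
\begin{remark}
This is $O(Re^3)$, with no dependence on $h$. The gain over \cite{HOR} comes from using interpolation in place of the Poincar\'e inequality, as is customary for the continuous problem \cite{DG}.
\end{remark}
\begin{proof}
Take $v=A_hu^n$ in \eqref{mom} and write $y=\|A_hu^n\|$. By \eqref{agmon} and \eqref{L2},
\[
(\nabla Du^n,\nabla u^n)+y^2\le Gy+\|\hat w^n\|\,\sn{u^n}\,y\le Gy+CG^{3/2}y^{3/2}.
\]
By \eqref{interp}, $G^2\|\nabla u^n\|^2\le CG^3y$. Adding the two inequalities and applying Young's inequality,
\[
(\nabla Du^n,\nabla u^n)+G^2\|\nabla u^n\|^2\le CG^6 .
\]
Now apply Lemma \ref{lemT} with $\mu=G^2$.
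\end{proof}

\begin{theorem}[Optimal $H^1$ bound for resolved velocity]\label{thmR}
There is $c_0>0$ with the following property. If $\|f^n\|\le G$ for all $n$ and
\begin{equation}\label{res}
(h^2+\tau)\,G^2\ln G\le c_0,
\end{equation}
then $\|\nabla u^n\|\le CG$ holds eventually, and it holds for all $n\ge1$ if the starting values have size $G$.
\end{theorem}
\begin{remark}
This is the $O(Re)$ bound of the exact solution. The steady shear flows of Section \ref{sLow} show that its order is optimal. Theorem \ref{thmT} shows that, for the assertion about all $n\ge1$, condition \eqref{res} is sharp up to the logarithm.
\end{remark}
\begin{proof}
We compare $u^n$ with the velocity induced by $w^n$. Define $z^n\in V_h$ by
\[
(\nabla z^n,\nabla v)=(w^n,\curl v)\qquad\forall v\in V_h,
\]
and set $d^n=u^n-z^n$. Taking $v=z^n$ and $v=A_hz^n$ gives
\begin{equation}\label{z}
\|\nabla z^n\|\le\|w^n\|\le CG,\qquad \|A_hz^n\|\le\|\nabla w^n\|.
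\end{equation}
We drop the index $n$, and let $\phi,\pi,\phi_h$ be given by Lemma \ref{lemH} for $v=d$. The definitions of $z$ and $\phi_h$ imply
\[
(Du,A_hd)=(\nabla Dd,\nabla d)+(Dw,\phi_h).
\]
Take $v=A_hd$ in \eqref{mom} and $\chi=\phi_h$ in \eqref{vor}, and subtract:
\begin{equation}\label{mis}
(\nabla Dd,\nabla d)+\|A_hd\|^2=(f,A_hd-\curl\phi_h)-(A_hz,A_hd)+(\nabla w,\nabla\phi_h)+\mathcal N,
\end{equation}
where $\mathcal N=b^*(u,w,\phi_h)-(\hat w\times u,A_hd)$. By Lemma \ref{lemH} and \eqref{z}, the first three terms on the right are at most $C(G+\|\nabla w\|)\|A_hd\|$.

The leading parts of $\mathcal N$ cancel. Since $\curl(w\times u)=\dv(wu)$,
\begin{align*}
(w\times u,A_hd)&=(\dv(wu),\phi)-(\dv(w\times u),\pi),\\
b^*(u,w,\phi_h)&=(\dv(wu),\phi_h)-\tfrac12(\dv u,w\phi_h).
\end{align*}
Therefore
\[
\mathcal N=(\dv(wu),\phi_h-\phi)+(\dv(w\times u),\pi)-\tfrac12(\dv u,w\phi_h)+((w-\hat w)\times u,A_hd).
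\]
By \eqref{inv}, $\|\nabla(wu)\|\le C\ell_h\|\nabla w\|\,\|\nabla u\|$ and $\|\nabla(w\phi_h)\|\le C\ell_h\|\nabla w\|\,\|\nabla\phi_h\|$. Lemma \ref{lemH} and \eqref{div} with $m=1$ then bound each of the first three terms of $\mathcal N$ by
\[
Ch\ell_h\|\nabla w\|\,\|\nabla u\|\,\|A_hd\|.
\]
For the last term we use Lemma \ref{lemS}. Because $\|w-\hat w\|\le CG$, we can choose $J\le C\Lambda$ so that
\[
\|w-\hat w\|\,\sn u\le C\Lambda^{1/2}\|w-\hat w\|\,\|\nabla u\|+\tfrac14\|A_hu\|.
\]
Insert these bounds into \eqref{mis}. By \eqref{z}, $\|A_hu\|\le\|A_hd\|+\|\nabla w\|$ and $\|\nabla u\|\le\|\nabla d\|+CG$. With
\[
\eta_n=h^2\ell_h^2\|\nabla w^n\|^2+\Lambda\|w^n-\hat w^n\|^2,
\]
Young's inequality and \eqref{interp} give
\begin{equation}\label{mis2}
(\nabla Dd^n,\nabla d^n)+\tfrac12\|\nabla d^n\|^2\le C(G^2+\|\nabla w^n\|^2)+C\eta_n(G^2+\|\nabla d^n\|^2).
\end{equation}

We may assume $c_0\le1$, so that $\tau\le1$. The number $x=hG$ satisfies $x^2\Lambda\le c_0$, and hence $h^2\ell_h^2G^2=x^2(1+\Lambda+|\ln x|)\le C\sqrt{c_0}$. By \eqref{diss},
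\[
\tau\sum_{j=1}^n\rho^{n-j}\eta_j\le C(h^2\ell_h^2+\tau\Lambda)G^2\le C\sqrt{c_0}.
\]
Apply Lemma \ref{lemT} to \eqref{mis2} with $\mu=1/2$, and use \eqref{diss} once more. For $c_0$ small enough we obtain
\[
\|\nabla d^n\|^2\le C\rho^n\|\nabla d^0\|^2+CG^2+\sum_{j=1}^n\omega_{nj}\|\nabla d^j\|^2,
\qquad \omega_{nj}=C\tau\rho^{n-j}\eta_j,\quad\sum_{j=1}^n\omega_{nj}\le\tfrac12 .
\]
Taking the maximum over the first $n$ steps shows that $\|\nabla d^n\|^2\le C(\|\nabla d^0\|^2+G^2)$ for all $n$. Thus $L=\limsup\|\nabla d^n\|^2$ is finite. Since $\omega_{nj}\to0$ as $n\to\infty$ for each fixed $j$, we also have $L\le CG^2+L/2$. Both assertions now follow from \eqref{z}.
\end{proof}

\begin{theorem}[Long-time $H^1$ stability of vorticity]\label{thmW}
Suppose $\|f^n\|_{H^1}\le G$ for all $n$. For any $h$ and $\tau$,
\[
\|\nabla w^n\|\le CG^2\sqrt{\ln G}
\]
holds eventually. It holds for all $n\ge1$ if the starting values have size $G$ and $\|\nabla w^0\|\le CG^2$.
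\end{theorem}
\begin{remark}\label{remX}
This is $O(Re^3\sqrt{\ln Re})$. For comparison, the exact vorticity eventually satisfies $\|\nabla w\|\le CG^{3/2}$, by the following standard argument. The solution operator of $\partial_t+u\cdot\nabla-\Delta$ on functions of mean zero maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$, uniformly over solenoidal $u$. This is Nash's estimate \cite{Nash,CL}, and with Duhamel's formula it gives $\sn w\le CG$ for large times. Then
\[
|(u\cdot\nabla w,\Delta w)|\le C\|\nabla u\|\,\|\nabla w\|_{L^4}^2\le C\|w\|\,\sn w\|\Delta w\|\le CG^2\|\Delta w\|.
\]
Together with $\|\nabla w\|^2\le CG\|\Delta w\|$, this yields $\frac{d}{dt}\|\nabla w\|^2+G\|\nabla w\|^2\le CG^4$.
\end{remark}
\begin{proof}
If \eqref{res} fails, then $\max\{h,\sqrt\tau\}\ge c\,G^{-1}\Lambda^{-1/2}$, and the claim follows from \eqref{L2}.

Suppose that \eqref{res} holds. By Theorem \ref{thmR}, after a restart if necessary, $\|\nabla u^n\|\le CG$ for all $n$. Lemma \ref{lemS} with $G^2\le2^J<2G^2$ gives $u^n=u_<+u_>$, where $\sn{u_<}\le C\Lambda^{1/2}G$ and $\|u_>\|_{L^4}\le C$. Write $y=\|\Delta_hw^n\|$. By \eqref{interp}, \eqref{agmon} and \eqref{L2},
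\[
\|\nabla w^n\|+\sn{w^n}\le CG^{1/2}y^{1/2},\qquad\|\nabla w^n\|_{L^4}\le CG^{1/4}y^{3/4}.
\]
Taking $\chi=-\Delta_hw^n$ in \eqref{vor}, we get
\begin{align*}
(\nabla Dw^n,\nabla w^n)+y^2&\le\big(\|\curl f^n\|+\sn{u_<}\|\nabla w^n\|+\|u_>\|_{L^4}\|\nabla w^n\|_{L^4}+\|\nabla u^n\|\,\sn{w^n}\big)y\\
&\le CGy+C\Lambda^{1/2}G^{3/2}y^{3/2}+CG^{1/4}y^{7/4}.
\end{align*}
Add the inequality $\Lambda G^2\|\nabla w^n\|^2\le C\Lambda G^3y$ and use Young's inequality to find
\[
(\nabla Dw^n,\nabla w^n)+\Lambda G^2\|\nabla w^n\|^2\le C\Lambda^2G^6.
\]
Lemma \ref{lemT} with $\mu=\Lambda G^2$ completes the proof.
\end{proof}

\section{Second-order method}\label{sBDF}

The BDF2 method of \cite{HOR} differs from Algorithm \ref{algBE} only in the meaning of $D$ and of the hat.

\begin{algorithm}\label{algBDF}
Given $u^{-1},u^0\in V_h$ and $w^{-1},w^0\in Y_h$, solve \eqref{mom} and \eqref{vor} for $n=1,2,\dots$ with
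\[
Dx^n=\frac{3x^n-4x^{n-1}+x^{n-2}}{2\tau},\qquad\hat x^n=2x^{n-1}-x^{n-2}.
\]
\end{algorithm}

In \cite{HOR} the two starting levels coincide. We allow them to differ, so that the algorithm can be restarted. The next proof combines the classical $G$-stability identity \cite{HW} with a modified energy similar to the one in \cite{HOR}.

\begin{lemma}\label{lemB}
Lemma \ref{lemT} holds for BDF2, with $|x^0|^2$ replaced by $|x^0|^2+|x^{-1}|^2$.
\end{lemma}
\begin{proof}
Let $E^n=\frac12|x^n|^2+\frac12|2x^n-x^{n-1}|^2$. Expanding the squares shows that
\[
2\tau\langle Dx^n,x^n\rangle=E^n-E^{n-1}+\tfrac12|x^n-\hat x^n|^2 .
\]
Put $F^n=E^n+\frac\vartheta2|x^n|^2$, so that $\frac12|x^n|^2\le F^n\le5(|x^n|^2+|x^{n-1}|^2)$. Then
\[
E^n-E^{n-1}+\vartheta|x^n|^2=F^n-F^{n-1}+\tfrac\vartheta2(|x^n|^2+|x^{n-1}|^2)\ge\rho^{-1}F^n-F^{n-1}.
\]
As $\vartheta\le\mu\tau$, this gives \eqref{one}, and we conclude as before.
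\end{proof}

\begin{theorem}[Long-time stability of BDF2]\label{thmB}
Theorems \ref{thmE}--\ref{thmW} hold for Algorithm \ref{algBDF}, with each assumption on the starting values imposed at both starting levels.
\end{theorem}
\begin{proof}
The proofs in Section \ref{sBE} use three properties of the time discretization: Lemma \ref{lemT}, the fact that $D$ commutes with the linear map $w\mapsto z$, and the bound $\|\hat w^n\|\le CG$. The first is now Lemma \ref{lemB}, the second is clear, and the third follows from \eqref{L2}.
\end{proof}

\section{Lower Bounds}\label{sLow}

In this section the mesh consists of squares of side $h$, with $2\pi/h$ a multiple of $4$. We use the Taylor-Hood pair $(\mathbb Q_k^2,\mathbb Q_{k-1})$ and continuous $\mathbb Q_k$ vorticity, where $k=2$ or $k=4$. The force is measured in $Z=L^2$ if $k=2$, and in $Z=H^1$ if $k=4$. Both theorems apply to either algorithm.

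\begin{theorem}[Failure of the bounds of the exact solution]\label{thmL}
Let $\frac12\le s<\frac23$. There are $c,C>0$ such that, for every sufficiently large $G$, one can choose $h$ of order $G^{-s}$, $\tau$ of order $h^2$, and a force periodic in $n$ with $\|f^n\|_Z\le CG$, for which every solution satisfies
\[
\limsup_{n\to\infty}\|\nabla u^n\|\ge cG^{2-s},\qquad\limsup_{n\to\infty}\|\nabla w^n\|\ge cG^{1+s}.
\]
\end{theorem}
\begin{remark}
Taking $s=1/2$ gives $G^{3/2}$ for the velocity, and taking $s$ near $2/3$ gives $G^{5/3-\varepsilon}$ for the vorticity. The exact solution obeys the bounds $CG$ and, by Remark \ref{remX}, $CG^{3/2}$.
\end{remark}

\begin{theorem}[Sharpness of the resolution condition]\label{thmT}
Let $k=2$. There are $\delta,c>0$ such that, if $\tau=h^2/\delta^2$, $\tau G\le1$ and $G$ is large, then
\[
\|\nabla u^1\|\ge chG^2
\]
for some steady force with $\|f\|\le CG$ and some starting values of size $G$ with $w^0=\curl u^0$.
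\end{theorem}

Throughout the proofs, $\tau=h^2/\delta^2$ for a small number $\delta$, and
\begin{equation}\label{par}
\tau G\le1,\qquad h\le\sqrt\tau\le\delta .
\end{equation}
Until $\delta$ has been fixed, all constants, including those in $O(\cdot)$, are independent of $\delta$.

\subsection{Solutions depending on one variable}

Let $y$ be the second coordinate, $y_j=jh$ and $I_j=[y_j,y_{j+1}]$. Inner products are now taken in $y$. Let $S_k$ be the space of continuous periodic piecewise polynomials of degree $k$ and mean zero, and let
\[
B=\{b\in S_k:\ (b',q)=0\ \ \forall q\in S_{k-1}\}.
\]
Averaging in the first coordinate maps $Y_h$ onto $S_k$, and it maps $V_h$ onto its subspace $S_k\times B$. If the data depend only on $y$, uniqueness therefore shows that the discrete solution is $u=(a(y),b(y))$, $w=w(y)$, where at each step
\begin{align}
(Da,\phi)+(a',\phi')&=(f_1+\hat wb,\phi)&&\forall\phi\in S_k,\label{ea}\\
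(Db,\beta)+(b',\beta')&=(f_2-\hat wa,\beta)&&\forall\beta\in B,\label{eb}\\
(Dw,\chi)+(w',\chi')&=(f_1+\tfrac12bw,\chi')-\tfrac12(bw',\chi)&&\forall\chi\in S_k.\label{ew}
\end{align}
For exactly solenoidal elements $b$ would vanish. Here $B$ consists of the elements of $S_k$ that are orthogonal to the polynomials of degree $k-2$ on every cell. Let $L_i$ be the Legendre polynomials mapped to a cell, and write $b_j=b(y_j)$. Since $k$ is even, the elements of $B$ are the functions
\begin{equation}\label{B}
b=\tfrac12(b_{j+1}+b_j)L_k+\tfrac12(b_{j+1}-b_j)L_{k-1}\quad\text{on }I_j,
\end{equation}
with arbitrary nodal values. The nodal basis function $\beta_j$ is supported in $I_{j-1}\cup I_j$, is even about $y_j$, and has mean zero. On a cell, $\int L_i^2\,dy=h/(2i+1)$ and $\int(L_i')^2dy=2i(i+1)/h$, while $\int L_k'L_{k-1}'\,dy=0$. Hence
\begin{equation}\label{T}
(b',\beta_j')=\frac kh(Tb)_j,\qquad(Tb)_j:=b_{j-1}+2kb_j+b_{j+1}.
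\end{equation}
By diagonal dominance, $\sn b\le C\max_j|(Tb)_j|$. Also, for $g\in B$ we have $\|g\|^2=\sum_jg_j(g,\beta_j)$ and $h\sum_j|g_j|\le C\|g\|$. With \eqref{inv}, this gives
\begin{equation}\label{Bn}
\|g\|+h\|g\|_{H^1}\le Ch^{-1}\max_j|(g,\beta_j)|\qquad\forall g\in B.
\end{equation}

Write $Dx^n=\lambda x^n-\tau^{-1}\check x^n$. For backward Euler, $\lambda=1/\tau$ and $\check x^n=x^{n-1}$. For BDF2, $\lambda=3/(2\tau)$ and $\check x^n=2x^{n-1}-\frac12x^{n-2}$. We use the norm $\tn z=\tau^{-1/2}\sn z+\sn{z'}$.

\begin{lemma}\label{lemG}
Let $\delta$ be small. If $z\in S_k$ satisfies $\lambda(z,\chi)+(z',\chi')=(g_0,\chi)+(g_1,\chi')$ for all $\chi\in S_k$, then
\[
\tn z\le C(\sqrt\tau\,\sn{g_0}+\sn{g_1}).
\]
\end{lemma}
\begin{proof}
We may assume that $g_0$ has mean zero. Let $\zeta$ be the periodic solution of $-\zeta''=g_0-\lambda z-g_1'$ with mean zero. Then $z'$ is the cellwise $L^2$ projection of $\zeta'$ onto polynomials of degree $k-1$. In particular $z-\zeta$ takes the same value at all nodes. It also has mean zero, so
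\[
\sn{z'}\le C\sn{\zeta'},\qquad\sn{z-\zeta}\le Ch\sn{\zeta'}.
\]
Now $\lambda\zeta-\zeta''=g_0+\lambda(\zeta-z)-g_1'$. Convolution with the kernel $e^{-\sqrt\lambda|y|}/(2\sqrt\lambda)$ gives
\[
\tn\zeta\le C(\sqrt\tau\,\sn{g_0}+\sn{g_1}+\delta\sn{\zeta'}).
\]
Absorb the last term, and use $\tn z\le C\tn\zeta$.
\end{proof}

We next construct a steady state. For $k=2$, let $\mathcal U$ be the periodic extension of $y(\pi-|y|)$ from $[-\pi,\pi]$. For $k=4$, let $\mathcal U$ be the primitive of that function with mean zero. Put $U=G\,\mathcal U$ and $W=-U'$. Then $U,W\in S_k$ and $\sn{U''}+\|U''\|_Z\le CG$.

Let $F$ be the $L^2$ projection of $UW$ onto $B$. We claim that $\|F\|_Z\le CG$. If $k=2$, then $\beta_j$ annihilates affine functions. Moreover $\mathcal U\mathcal U'\in W^{2,\infty}$, because $\mathcal U$ vanishes where $\mathcal U''$ jumps. Hence $|(UW,\beta_j)|\le Ch^3G^2$. If $k=4$, then $\beta_j$ annihilates piecewise quadratics, so $|(UW,\beta_j)|\le Ch^4G^2$. In both cases \eqref{Bn} and \eqref{par} give $\|F\|_Z\le Ch^2G^2\le CG$.

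Thus $(a,b,w)=(U,0,W)$ is a steady solution of \eqref{ea}--\eqref{ew} for the force $(-U'',F)$, of size $CG$. It can be reached exactly from rest. Indeed, let $r^n$ be zero for $n\le0$, increase linearly to $1$ in $\lceil1/\tau\rceil$ steps, and then stay constant. Then $(r^nU,0,r^nW)$ solves \eqref{ea}--\eqref{ew} with
\begin{equation}\label{ramp}
f_1^n=(Dr^n)U-r^nU'',\qquad f_2^n=\hat r^nr^nF,
\end{equation}
and $\|f^n\|_Z\le CG$ because $|Dr^n|\le2$.

Finally, let $f_1=-U''$, and write $a=U+\alpha$ and $w=W+\theta$. Suppose that $\sn{\hat w^n}\le CG$. Applying Lemma \ref{lemG} to \eqref{ea} gives
\begin{equation}\label{al}
\sn{\alpha^n}\le C(\tau G\sn{b^n}+\sn{\check\alpha^n}).
\end{equation}
Take $\beta=\beta_j$ in \eqref{eb}. Using \eqref{T}, \eqref{al}, $h^2/\tau=\delta^2$ and $h^2\tau G^2\le\delta^2$, we obtain
\begin{equation}\label{bstep}
(Tb^n)_j=\frac hk(f_2^n-F-U\hat\theta^n,\beta_j)+O\big(\delta^2\sn{b^n}+\delta^2\sn{\check b^n}+h^2G\sn{\check\alpha^n}\big).
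\end{equation}

\subsection{Instability of the shear flow}

\begin{proof}[Proof of Theorem \ref{thmL}]
We perturb the steady state at one step, and show that the perturbation is then amplified by a factor of order $\gamma=h^3G^2$ per step.

Fix an integer $N$ with $(N-1)(2-3s)\ge2$; constants may depend on $N$. Choose an admissible $h$ between $\frac12\delta G^{-s}$ and $\delta G^{-s}$. Since $\frac12\le s<\frac23$, both \eqref{par} and $\gamma\ge1/\delta$ hold once $G$ is large in terms of $\delta$. Set $M_n=\delta^2h^{-1}\gamma^{n-N}$. Then
\begin{equation}\label{M}
M_{n-1}\le\delta M_n,\qquad\text{and}\qquad\sqrt\tau\,M_n\le\delta\quad\text{for }n\le N.
\end{equation}
Drive the solution from rest to the steady state by \eqref{ramp}, and relabel time so that it is at this state for $n=-1,0$. For $1\le n\le N+1$ keep the force $(-U'',F)$, except that $f_2^1=F+\kappa$, where $\kappa\in B$ is defined by
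\[
\frac hk(\kappa,\beta_j)=2kM_1\cos\frac{\pi j}2 .
\]
By \eqref{Bn}, $\|\kappa\|_{H^1}\le CM_1h^{-3}\le C_\delta G^{4s-2}$, which is at most $G$ for large $G$.

Let $m=1$ for backward Euler and $m=2$ for BDF2, and put
\[
\sigma=\frac{m\,\mathcal U\mathcal U'}{16k^2(4k^2-1)} .
\]
Define $\theta_*^n\in S_k$ by $(\theta_*^n)'=\frac14W(y_j)(b^n_{j+1}-b_j^n)L_{k-1}$ on $I_j$. Up to one global constant,
\begin{equation}\label{ths}
\theta_*^n=\frac{hW(y_j)(b^n_{j+1}-b^n_j)}{8(2k-1)}(L_k-L_{k-2})\quad\text{on }I_j.
\end{equation}
We prove by induction that, for $\delta$ small,
\begin{align}
b_j^n&=M_n\,\sigma(y_j)^{n-1}\cos\frac{\pi(j+n-1)}2+O(\delta M_n),\qquad\sn{\alpha^n}\le C\tau GM_n&&(1\le n\le N+1),\label{I1}\\
\tn{\theta^n-\theta_*^n}&\le C\delta GM_n&&(1\le n\le N).\label{I2}
\end{align}
For $n\le N$, these statements and \eqref{ths}, \eqref{M} imply
\begin{equation}\label{I3}
\sn{\theta_*^n}\le ChGM_n,\qquad\tn{\theta^n_*}+\tn{\theta^n}\le CGM_n,\qquad\sn{\theta^n}\le C\delta G.
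\end{equation}

\emph{The velocity step.} Assume \eqref{I1} and \eqref{I2} at all earlier steps. Then $\sn{\hat w^n}\le CG$, and the error term in \eqref{bstep} is $O(\delta^2\sn{b^n}+\delta^2M_{n-1})$. We claim that
\begin{equation}\label{Tb}
(Tb^n)_j=2kM_n\,\sigma(y_j)^{n-1}\cos\frac{\pi(j+n-1)}2+O(\delta M_n+\delta^2\sn{b^n}).
\end{equation}
For $n=1$ this follows from $\hat\theta^1=0$ and the definition of $\kappa$.

For $n\ge2$, \eqref{M}, \eqref{I2} and \eqref{I3} give $\tn{\hat\theta^n-m\theta_*^{n-1}}\le C\delta GM_{n-1}$. On the support of $\beta_j$, the derivative of $U\hat\theta^n-mU(y_j)\theta_*^{n-1}$ is therefore $O(\delta G^2M_{n-1})$. Since $\beta_j$ has mean zero,
\[
(U\hat\theta^n,\beta_j)=mU(y_j)(\theta_*^{n-1},\beta_j)+O(\delta h^2G^2M_{n-1}).
\]
Only the $L_k$ term of \eqref{ths} contributes to the product on the right, and
\[
(\theta_*^{n-1},\beta_j)=\frac{h^2W(y_j)}{16(4k^2-1)}\big(b^{n-1}_{j+1}-b^{n-1}_{j-1}\big)+O(h^3GM_{n-1}).
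\]
As $-UW=G^2\,\mathcal U\mathcal U'$, equation \eqref{bstep} becomes
\[
(Tb^n)_j=k\gamma\,\sigma(y_j)\big(b^{n-1}_{j+1}-b^{n-1}_{j-1}\big)+O(\delta M_n+\delta^2\sn{b^n}).
\]
Insert \eqref{I1} for $b^{n-1}$. Since $\sigma$ is Lipschitz and $\cos t-\cos(t-\pi)=2\cos t$, we obtain \eqref{Tb}.

Applying $T$ to the leading term of \eqref{I1} gives the leading term of \eqref{Tb}, up to $O(hM_n)$, because the cosines at $j-1$ and $j+1$ cancel. Diagonal dominance and absorption of $\delta^2\sn{b^n}$ now give the formula for $b^n$ in \eqref{I1}. The bound on $\alpha^n$ follows from \eqref{al}.

\emph{The vorticity step.} Let $n\le N$, and let $\overline W$ equal $W(y_j)$ on $I_j$. By \eqref{B}, we have $((\theta_*^n)',\chi')=\frac12(\overline Wb^n,\chi')$ for all $\chi\in S_k$. Hence, by \eqref{ew}, the difference $e=\theta^n-\theta^n_*$ solves the problem of Lemma \ref{lemG} with
\[
g_0=\tau^{-1}\check\theta^n-\lambda\theta_*^n-\tfrac12b^n(W+\theta^n)',\qquad g_1=\tfrac12b^n(W-\overline W+\theta^n).
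\]
We know that $\sn{b^n}\le CM_n$, so the bounds on $\theta^n_*$ in \eqref{I3} hold. Using also \eqref{par} and \eqref{M},
\[
\tn e\le C\big(GM_{n-1}+\delta GM_n+\sqrt\tau\,M_n\tn{\theta^n}\big)\le C\delta(GM_n+\tn e).
\]
This proves \eqref{I2} and completes the induction.

\emph{The lower bounds.} Fix a closed interval on which $\sigma\ne0$; there $|W|\ge cG$. Of two consecutive cosines in \eqref{I1}, one is $0$ and the other is $\pm1$. We now fix $\delta$ so small that $|b^n_{j+1}-b^n_j|\ge cM_n$ on this interval for $n=N,N+1$, and that the error in \eqref{I2} is negligible against the resulting lower bound $\|(\theta_*^N)'\|\ge cGM_N$. For large $G$ we find
\begin{equation}\label{low}
\|\nabla u^{N+1}\|\ge\frac{cM_{N+1}}h=c\delta^2hG^2,\qquad\|\nabla w^N\|\ge cGM_N-CG\ge\frac{c'\delta^2G}h .
\end{equation}
These quantities are of order $G^{2-s}$ and $G^{1+s}$.

It remains to repeat the event. Let one period of the force consist of the finite sequence above followed by $n_*$ steps with $f=0$. By Theorem \ref{thmE}, every solution eventually satisfies $\|u^n\|+\|w^n\|\le CG$. At the end of each later pause, \eqref{rec} bounds the last two time levels in $L^2$ by $C\rho^{n_*/2}G$. For fixed $G,h,\tau$, a finite number of steps defines a continuous function of the starting values, whether or not these depend only on $y$. If $n_*$ is large, \eqref{low} therefore holds with halved constants in all late periods.
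\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
Use the steady force $(-U'',F)$. Let $\theta^0=(-1)^jGL_1$ on $I_j$, which is a continuous function. Let $b^0=0$, and define $\alpha^0\in S_2$ by $(\alpha^0)'=-\theta^0$. For BDF2, use the same values at level $-1$. Then $w^0=\curl u^0$, $\sn{w^0}\le CG$ and $\sn{\alpha^0}\le ChG$, so the starting values have size $G$.

We have $\hat\theta^1=\theta^0$ and $(\theta^0,\beta_j)=(-1)^{j-1}hG/3$. Thus \eqref{bstep} reads
\[
(Tb^1)_j=\tfrac16(-1)^jh^2GU(y_j)+O(\delta^2\sn{b^1}+h^3G^2).
\]
On alternating sequences $T$ acts as multiplication by $2$. By diagonal dominance,
\[
b^1_j=\tfrac1{12}(-1)^jh^2GU(y_j)+O(\delta h^2G^2).
\]
For small $\delta$, this gives $\|(b^1)'\|\ge chG^2$.
\end{proof}

\begin{remark}\label{remM}
The velocity exponent $3/2$ is exact as long as the discrete vorticity obeys the maximum norm bound of Remark \ref{remX}. Indeed, if $\sn{\hat w^n}\le CG$, the nonlinear term in the proof of Theorem \ref{thmU} is at most $CG^2y$. That proof, with $\mu=G$, then gives $\|\nabla u^n\|\le CG^{3/2}$. The solution constructed above satisfies $\sn{\hat w^n}\le CG$ up to step $N+1$, and for $s=1/2$ it attains this order.
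\end{remark}

\section{Conclusions and Future Directions}

For both velocity-vorticity schemes of \cite{HOR}, the $H^1$ norms of velocity and vorticity are bounded for all time by $O(Re^3)$ and $O(Re^3\sqrt{\ln Re})$, independently of $h$ and $\Delta t$. The velocity satisfies the optimal $O(Re)$ bound when the flow is resolved in the sense of \eqref{res}. Without a resolution condition, both bounds of the exact solution fail, even though the schemes are unconditionally stable.

The exact unconditional exponents remain open. By Remark \ref{remM}, a maximum norm bound for the discrete vorticity would settle the velocity exponent. Our examples use rectangular Taylor-Hood elements and time-dependent forcing. We do not know whether similar long-time growth occurs with exactly solenoidal elements, or whether \eqref{res} is sharp for the eventual bound in Theorem \ref{thmR}.

\end{document}
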